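\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bE}{\bar{\mathcal{E}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\g}{\bm{g}}
\newcommand{\J}{\bm{J}}
\newcommand{\ph}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\Hq}{H^1_{\mathrm q}}
\newcommand{\Hql}{H^1_{\mathrm{q,loc}}}
\newcommand{\tE}{\widetilde E}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
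\numberwithin{equation}{section}

\title{On the sharp decay rate of the mobility in a Cahn--Hilliard model for tumour growth under mechanical stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mechanical stress slows down the motion of tumour cells. For a phase field model describing this effect, Garcke, Lam and Signori proved the existence of weak solutions when the mobility stays above a positive constant. We determine how far this hypothesis can be relaxed. Global weak solutions exist if the mobility decays no faster than the inverse fourth power of the stress. This holds for phase-dependent elastic moduli, mixed boundary conditions and Lipschitz domains in two and three dimensions. The exponent four is optimal. In three dimensions, a non-increasing law $m_0(|\mathrm{stress}|)$ admits weak solutions for all data if and only if $\liminf_{s\to\infty}s^4m_0(s)>0$. For exponential laws, existence can fail even with a Lipschitz source term. For regular data and homogeneous elasticity, on the other hand, every bounded positive continuous mobility admits a renormalised solution.
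\end{abstract}

\section{Introduction}
A growing tumour deforms the surrounding tissue, and the resulting stress inhibits both the proliferation and the motion of its cells. Extending a phase field model of Lima et al.~\cite{Lima}, Garcke, Lam and Signori \cite{GLS} described this feedback by a Cahn--Hilliard equation coupled to linear elasticity and to a nutrient.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain with boundary $\Gamma=\overline\Gamma_D\cup\overline\Gamma_N$, where $\Gamma_D\ne\emptyset$ and $\Gamma_N$ are disjoint and relatively open. With $Q:=\Omega\times(0,T)$, the system reads
\begin{subequations}\label{sys}
\begin{alignat}{2}
\ph_t&=\Div\big(m(\ph,\s,\uu,\E(\uu))\nabla\mu\big)+U(t,\ph,\s,\E(\uu))&\quad&\text{in }Q,\\
\mu&=-\eps\Delta\ph+\eps^{-1}\psi'(\ph)-\chi\s+W_{,\ph}(\ph,\E(\uu))&&\text{in }Q,\label{mu}\\
\beta\s_t&=\Delta\s-\lambda_ch(\ph)\s+B(\s_c-\s)&&\text{in }Q,\\
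\bm0&=\Div\St,\qquad \St:=\C(\ph)(\E(\uu)-\bE(\ph))&&\text{in }Q,\label{el}\\
\ph(0)&=\ph_0,\qquad\beta\s(0)=\beta\s_0&&\text{in }\Omega,\\
0&=\partial_{\bf n}\ph=m\,\partial_{\bf n}\mu=\partial_{\bf n}\s+\kappa(\s-\s_B)&&\text{on }\Gamma\times(0,T),\\
\uu&=\bm0\ \text{ on }\Gamma_D\times(0,T),\qquad\St{\bf n}=\g&&\text{on }\Gamma_N\times(0,T).
\end{alignat}
\end{subequations}
Here $\ph$ distinguishes tumour from healthy tissue, $\mu$ is the chemical potential, $\s$ the nutrient and $\uu$ the displacement, with strain $\E(\uu)=\frac12(\nabla\uu+\nabla\uu^t)$. The stress $\St$ derives from the energy density $W(s,\E)=\frac12(\E-\bE(s)):\C(s)(\E-\bE(s))$. The growth term in \cite{GLS} is
\begin{equation}\label{U}
U=\frac{\lambda_pf(\ph)\s}{1+|\St|}-\lambda_ak(\ph),
\end{equation}
with bounded continuous functions $f,k$ and continuous rates $\lambda_p(t),\lambda_a(t)\ge0$.

The existence theorem \cite[Theorem 1]{GLS} requires $m\ge C>0$. Hence it does not cover a mobility that tends to zero at large stress. Such laws are common in applications: in \cite{Hormuth,Weis} the diffusivity of the cells decays exponentially in the von Mises stress, which is a multiple of the norm of the trace-free part $\St^D$. The degeneracy cannot be removed by a cut-off, because the stress in a mixed boundary value problem is in general unbounded.

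The difficulty lies in the term $\int_\Omega U\mu$ of the energy balance, which has to be controlled by the dissipation $\int_\Omega m|\nabla\mu|^2$. The energy bounds $\St$ in $L^2$, so the inequalities of Poincar\'e and Cauchy--Schwarz suffice if $m\ge c(1+|\St|)^{-2}$. We show that the true threshold is
\[
m\ge c\,(1+|\St|)^{-4}.
\]
Heuristically, a stress of size $1/R$ on a ball of radius $R$ costs an energy $R^{d-2}$, as does a variation of $\ph$ of order one. Diffusion smooths $\ph$ on this ball in a time $R^4/m$, which stays bounded exactly up to quartic decay. Our proof rests on the observation that, for $\ph\in H^1$, the strain locally has a majorant $G\in L^2$ with $\log G\in H^1$. This allows us to test \eqref{mu} with functions of $\mu/G^2$.

The existence theory for Cahn--Hilliard systems with phase-dependent elastic moduli goes back to Bonetti et al.~\cite{BCDGSS} and Garcke \cite{Gar}. Developments after \cite{GLS} include poroelasticity \cite{AGH} and damage \cite{Cav}, with uniformly positive and constant mobility, respectively. Mobilities that degenerate at certain values of $\ph$ are treated in \cite{DD,EG} and, more recently, in \cite{CGR,Fritz,GLNS}. The entropy estimate of \cite{EG} uses that $m$ is a function of $\ph$, and it is not available here. We know of no earlier existence or non-existence result for \eqref{sys} with a mobility that degenerates with the stress.

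Section 2 states the results. Section 3 contains the estimates for the strain and the chemical potential, and Section 4 the existence proof. Section 5 deals with arbitrary positive mobilities, and Section 6 with the counterexamples.

\section{Main results}
We write $L^p$ and $H^1$ for spaces over $\Omega$, $(\cdot,\cdot)$ for the integral of a product over $\Omega$, and $\langle\cdot,\cdot\rangle$ for the duality pairing of $H^1$. Korn's inequality holds on
$X:=\{\vv\in H^1(\Omega)^d:\vv=\bm0\text{ on }\Gamma_D\}$. For a ball $\B$, we denote by $a\B$ the concentric ball with $a$ times the radius. We fix a smooth non-decreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

Since the energy does not control $1/m$ in $L^1$, we must specify the meaning of $\nabla\mu$. We use a notion in the spirit of Sobolev spaces on quasi-open sets \cite{KM}. For a bounded Lipschitz domain $O$, let $\Hq(O)$ consist of the measurable functions $v$ that agree with $H^1$-functions outside sets of arbitrarily small capacity. That is, there are $v_j,\theta_j\in H^1(O)$ with
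\begin{equation}\label{quasi}
0\le\theta_j\le1,\qquad\theta_j=1\text{ a.e.\ on }\{v\ne v_j\},\qquad\theta_j\to0\text{ in }H^1(O).
\end{equation}
Setting $\nabla v:=\nabla v_j$ on $\{v=v_j\}$ defines $\nabla v$ a.e. The definition is independent of all choices, as two Sobolev functions have the same gradient a.e.\ where they coincide. We write $v\in\Hql(\Omega)$ if $\Omega$ is covered by balls $\B\subset\Omega$ with $v\in\Hq(\B)$.

Throughout, we abbreviate
\begin{equation}\label{VF}
V:=1+|\ph|+|\E(\uu)|,\qquad F:=\eps^{-1}\psi'(\ph)-\chi\s+W_{,\ph}(\ph,\E(\uu)).
\end{equation}

\begin{defn}[Weak solution]\label{def}
A quadruple $(\ph,\mu,\s,\uu)$ is a weak solution to \eqref{sys} if
\begin{gather*}
\ph\in L^\infty(0,T;H^1),\quad\s\in L^2(0,T;H^1),\quad\ph,\beta\s\in H^1(0,T;(H^1)'),\quad\uu\in L^\infty(0,T;X),\\
\mu,F\in L^1(Q),\quad\mu(t)\in\Hql(\Omega)\text{ for a.e.\ }t,\quad\sqrt m\,\nabla\mu\in L^2(Q)^d,
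\end{gather*}
the initial conditions hold, and for a.e.\ $t$ and all $\zeta\in H^1$, $\xi\in H^1\cap L^\infty$, $\vv\in X$,
\begin{subequations}
\begin{align}
\langle\ph_t,\zeta\rangle+(m\nabla\mu,\nabla\zeta)&=(U,\zeta),\label{w1}\\
(\mu,\xi)&=\eps(\nabla\ph,\nabla\xi)+(F,\xi),\label{w2}\\
\langle\beta\s_t,\zeta\rangle+(\nabla\s,\nabla\zeta)+\kappa(\s-\s_B,\zeta)_\Gamma&=(B(\s_c-\s)-\lambda_ch(\ph)\s,\zeta),\label{w3}\\
(\St,\nabla\vv)&=(\g,\vv)_{\Gamma_N}.\label{w4}
\end{align}
\end{subequations}
\end{defn}

\begin{thm}[Existence]\label{T1}
Assume the following.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item $\g\in L^2(\Gamma_N)^d$, $\eps>0$, and $\beta,B,\kappa,\chi\ge0$ with $\beta+B+\kappa>0$.
\item $0\le\psi\in C^1(\R)$, and for each $\delta>0$ there is $C_\delta$ with $|\psi'(s)|\le\delta(\psi(s)+s^2)+C_\delta$.
\item The mobility is continuous and, for some $c_0,C_0>0$ and all values of its arguments,
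\[
c_0(1+|s|+|\E|)^{-4}\le m(s,r,\bm x,\E)\le C_0.
\]
\item $\C$ and $\bE$ are Lipschitz continuous and of class $C^1$, and $\bE$ is symmetric. The tensor $\C$ is bounded, has the major and minor symmetries, and is uniformly positive definite on symmetric matrices.
\item $\s_0,\s_c,\s_B$ are measurable with values in some interval $[0,M]$, $0\le\lambda_c\in L^\infty(0,T)$ and $h\in C^0(\R;[0,1])$. The function $U$ is continuous and bounded on $[0,T]\times\R\times[0,M]\times\R^{d\times d}_{\rm sym}$.
\item $\ph_0\in H^1$ and $\psi(\ph_0)\in L^1$.
\end{enumerate}
Then \eqref{sys} has a weak solution with $0\le\s\le M$ and
\begin{equation}\label{bound}
\sup_{t\in[0,T]}\Big(\no{\ph}_{H^1}^2+\no{\psi(\ph)}_{L^1}+\no{\uu}_{H^1}^2\Big)+\int_Qm|\nabla\mu|^2+\no{\mu}_{L^1(Q)}\le C,
\end{equation}
where $C$ depends on the mobility only through $c_0$ and $C_0$.
\end{thm}

As $|\St^D|\le|\St|\le CV$, assumption (A3) allows quartic decay in the stress or in the von Mises stress.

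\begin{remark}
If $v\in\Hq(O)$ and $v,\nabla v\in L^1(O)$, then $\nabla v$ is the distributional gradient. Indeed, let $T_K$ be the truncation at height $K$. The function $(1-\theta_j)T_Kv$ belongs to $H^1(O)$ and has gradient $(1-\theta_j)1_{\{|v|<K\}}\nabla v-T_Kv\,\nabla\theta_j$. Now let $j\to\infty$ and then $K\to\infty$.

In particular, for $m\ge C>0$ we obtain $\mu\in L^2(0,T;H^1)$. The potentials admitted in \cite{GLS} satisfy {\rm(A2)}, and \eqref{U} satisfies {\rm(A5)}. So we recover the weak solutions of \cite[Theorem 1]{GLS}.
\end{remark}

For regular data no decay condition is needed, provided that $\mu$ is not required to be integrable.

\begin{thm}[Arbitrary positive mobility]\label{T2}
Replace {\rm(A3)} by the condition that $m$ is continuous with $0<m\le C_0$, and assume in addition:
\begin{enumerate}[label=$(\mathrm{B\arabic*})$]
\item $\Gamma$ is of class $C^{1,1}$, $\Gamma_D$ is a union of connected components of $\Gamma$, and $\g\in H^{1/2}(\Gamma_N)^d$.
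\item $\C$ is constant, and $U(t,\cdot)$ is Lipschitz continuous uniformly in $t$.
\end{enumerate}
Then \eqref{sys} has a renormalised solution. By this we mean that Definition \ref{def} holds with two changes: $\mu$ is only required to be measurable, with $\mu(t)\in\Hq(\Omega)$ for a.e.\ $t$, and \eqref{w2} holds for all $\xi\in H^1\cap L^\infty$ with $\mu(t)\xi\in L^1$. These test functions are dense in $H^1$.
\end{thm}

This covers exponential mobilities together with \eqref{U}, for Lipschitz $f$ and $k$. Without additional hypotheses, however, the exponent in (A3) cannot be increased. In the next two theorems $\C$ is the identity and $\bE=0$, so that $\St=\E(\uu)$ is determined by $\Gamma_D$ and $\g$. We say that \emph{existence fails} if for no $T>0$ there is a pair $(\ph,\J)$ with
\begin{equation}\label{fe}
\ph\in L^2(0,T;H^1),\qquad\int_Q\frac{|\J|^2}m<\infty,\qquad\ph_t=\Div\J+U\text{ in }\mathcal D'(Q),\qquad\ph(0)=\ph_0.
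\end{equation}
Taking $\J=m\nabla\mu$, this excludes weak solutions, renormalised solutions and solutions in the sense of \cite{GLS}, whatever the potential $\psi$.

\begin{thm}[Optimality]\label{T3}
Let $0<m\le m_0(|\St^D|)$ with $m_0:[0,\infty)\to(0,\infty)$ non-increasing. Suppose that either
\begin{enumerate}[label=\rm(\roman*)]
\item $d=3$ and $\liminf_{s\to\infty}s^4m_0(s)=0$, or
\item $d=2$ and $m_0(s)\le C(1+s)^{-a}$ for some $a>4$.
\end{enumerate}
Let $\Omega=(0,1)^d$ and $U=b(\ph):=\operatorname{sign}(\ph)\min(|\ph|^{1/2},1)$, which is of the form \eqref{U}. Then existence fails for suitable $\Gamma_D$, $\g\in L^\infty(\Gamma_N)^d$ and $\ph_0\in H^1$ with $|\ph_0|\le1$.
\end{thm}

Theorems \ref{T1} and \ref{T3} combine to the following characterisation.

\begin{cor}
Let $d=3$ and $m=m_0(|\St|)$ or $m=m_0(|\St^D|)$, with $m_0$ continuous, positive and non-increasing. Then \eqref{sys} has a weak solution for all domains, boundary partitions and data satisfying {\rm(A1), (A2), (A4)--(A6)} if and only if $\liminf_{s\to\infty}s^4m_0(s)>0$.
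\end{cor}

Theorem \ref{T3} uses a H\"older continuous source and a set $\Gamma_D$ with infinitely many components. For faster decay, and in particular for exponential laws, neither is needed.

\begin{thm}[Non-existence with a Lipschitz source]\label{T4}
Let $0<m\le C(1+|\St^D|)^{-a}$ with $a>16$. Let $\Omega=(-1,1)^{d-1}\times(0,1)$, let $\Gamma_D$ be its top face, and let $U=1/(1+|\St|)$. Then there is $\g\in L^2(\Gamma_N)^d$ such that existence fails for every $\ph_0\in H^1$.
\end{thm}

This source is \eqref{U} with $\lambda_p=f=1$, $k=0$ and $\s\equiv1$. The last identity holds if $\lambda_c=0$ and $\s_0=\s_c=\s_B=1$.

\begin{remark}
We do not decide whether {\rm(A3)} can be relaxed by a logarithmic factor when $d=2$. If only Lipschitz sources are admitted, our results place the optimal exponent in $[4,16]$ without determining it.
\end{remark}

\section{Estimates for the strain and the chemical potential}
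Time plays no role in this section. We assume (A4), and $\ph\in H^1$ and $\uu\in H^1(\Omega)^d$ satisfy \eqref{el} weakly in $\Omega$. No boundary condition for $\uu$ is used.

\subsection{A majorant for the strain}
Let $p=6/5$. For balls $\B_r=\B_r(x)$ with a fixed centre, let $v_r$ be the mean of $v$ over $\B_r$ and $[v]_{q,r}:=(|\B_r|^{-1}\int_{\B_r}|v|^q)^{1/q}$. Set
\[
A(r):=[V]_{p,r}\ge1,\qquad\omega(r):=r[\nabla\ph]_{3/2,r}.
\]
The first lemma follows the excess decay method used for potential estimates \cite{DM} and for coefficients of Dini mean oscillation \cite{DK}. See also \cite{Lan} for Sobolev coefficients.

\begin{lem}\label{dini}
There are $\vartheta,\gamma_0\in(0,1)$ and $\Lambda_0>1$ with the following property. If $\B_\rho\subset\Omega$ and $\sum_{i\ge0}\omega(\vartheta^i\rho)\le\gamma_0$, then $A(r)\le\Lambda_0A(\rho)$ for all $r\le\rho$.
\end{lem}

\begin{proof}
Let $z=(\ph,\E(\uu))$ and $\Phi(r)=[z-z_r]_{p,r}$. Fix $r\le\rho$ with $\omega(r)\le1$. The Sobolev--Poincar\'e inequality gives $[\ph-\ph_r]_{3,r}\le C\omega(r)$. For every infinitesimal rigid motion $\bm a$, Caccioppoli's inequality reads
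\[
[\E(\uu)]_{2,r/2}\le Cr^{-1}[\uu-\bm a]_{2,r}+C[\bE(\ph)]_{2,r}.
\]
By Korn's inequality in $L^p$ and the embedding $W^{1,p}\subset L^2$, we infer $[V]_{2,r/2}\le CA(r)$.

Freezing the coefficients, we have $\Div(\C(\ph_r)\E(\uu))=\Div\mathcal H$ with
\[
\mathcal H=(\C(\ph_r)-\C(\ph))(\E(\uu)-\bE(\ph_r))+\C(\ph)(\bE(\ph)-\bE(\ph_r)).
\]
Since $|\mathcal H|\le C|\ph-\ph_r|(V+|\ph_r|)$ and $\frac1p=\frac13+\frac12$, we get $[\mathcal H]_{p,r/2}\le C\omega(r)A(r)$. Solve $\Div(\C(\ph_r)\E(\uu'))=\Div(\mathcal H1_{\B_{r/2}})$ in $\R^d$ by Fourier transform. Mikhlin's theorem gives $[\nabla\uu']_{p,r/2}\le C\omega(r)A(r)$. The difference $\uu''=\uu-\uu'$ solves a homogeneous system with constant coefficients in $\B_{r/2}$, and so does its difference with any affine map. Interior estimates and Korn's inequality therefore yield
\[
r\sup_{\B_{r/4}}|\nabla\E(\uu'')|\le C[\E(\uu'')-\E(\uu)_r]_{p,r/2}\le C\Phi(r)+C\omega(r)A(r).
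\]
Hence $\Phi(\vartheta r)\le C_*\vartheta\Phi(r)+C_\vartheta\,\omega(r)A(r)$ for $\vartheta\le\frac14$, with $C_*$ independent of $\vartheta$.

Fix $\vartheta$ with $C_*\vartheta\le\frac12$, put $r_i=\vartheta^i\rho$, and sum these inequalities. Using $|z_{r_{i+1}}-z_{r_i}|\le C\Phi(r_i)$, we find
\[
A(r_n)\le CA(\rho)+C\sum_{i\le n}\Phi(r_i)\le C_1A(\rho)+C_1\sum_{i<n}\omega(r_i)A(r_i)
\]
with some $C_1\ge1$. For $\gamma_0=1/(2C_1)$, induction gives $A(r_n)\le2C_1A(\rho)$. Intermediate radii cost a factor $\vartheta^{-d/p}$.
\end{proof}

Let $\M$ be the uncentred Hardy--Littlewood maximal operator. We use its standard mapping properties, and those of the Riesz transforms and of the Poisson kernel \cite{Stein}.

\begin{lem}\label{major}
Let $2\B\subset\Omega$ and $N:=(\M(V^p1_{2\B}))^{1/p}$. There is a function $G$ with $\log G\in H^1(\B)$ and
\[
V\le G\le CN\ \text{ a.e.\ in }\B,\qquad\no{\nabla\log G}_{L^2(\B)}\le C\no{\nabla\ph}_{L^2(2\B)}.
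\]
In particular, $\no{G}_{L^2(\B)}\le C\no{V}_{L^2(2\B)}$. The constants do not depend on $\B$, $\ph$ or $\uu$.
\end{lem}

\begin{proof}
\emph{A truncated potential.} Let $P=(\M(|\nabla\ph|^{3/2}1_{2\B}))^{2/3}\in L^2(\R^d)$, let $p_\tau$ be the Poisson kernel, and set
\[
\Psi(x,\rho)=\int_0^\rho(p_\tau*P)(x)\,d\tau.
\]
If $\B_r(x)\subset2\B$ and $\tau\le r$, then $\omega(r)/r\le\inf_{\B_r(x)}P\le C(p_\tau*P)(x)$. Integrating over $\tau\in(\vartheta r,r)$ and summing, we obtain
\begin{equation}\label{pot}
\sum_{i\ge0}\omega(\vartheta^i\rho)\le C_2\Psi(x,\rho)\qquad\text{if }\B_\rho(x)\subset2\B.
\end{equation}
With $\mathcal R=\nabla(-\Delta)^{-1/2}$, we have $\nabla_x\Psi=\mathcal RP-p_\rho*\mathcal RP$ and $\partial_\rho\Psi=p_\rho*P$. Consequently, if $\rho(\cdot)\ge0$ is bounded and $2$-Lipschitz, then $x\mapsto\Psi(x,\rho(x))$ lies in $H^1(\R^d)$ and
\begin{equation}\label{gradpot}
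|\nabla[\Psi(\cdot,\rho(\cdot))]|\le P^*:=2\sup_{\tau>0}|p_\tau*\mathcal RP|+2\sup_{\tau>0}p_\tau*P.
\end{equation}
To justify the chain rule, replace $P$ by $p_\delta*P$, which does not increase $P^*$, and let $\delta\to0$. The function $P^*$ is independent of $\rho(\cdot)$, and $\no{P^*}_{L^2(\R^d)}\le C\no{\nabla\ph}_{L^2(2\B)}$.

\emph{Cut-off functions between level sets.} Let $\lambda_0=K(|2\B|^{-1}\int_{2\B}V^p)^{1/p}$, so that $\lambda_0\le KN$ in $\B$. For $\lambda\ge\lambda_0$, consider the open set $O_\lambda=\{N>\lambda\}$ and the function $\rho_\lambda=2\dist(\cdot,\R^d\setminus O_\lambda)$. The weak type inequality gives $|O_\lambda|\le CK^{-p}|\B|$. We can thus fix $K=K(d)$ such that $\rho_\lambda$ is smaller than the radius of $\B$. Define
\[
v_\lambda(x)=\min\big(1,\,C_2\gamma_0^{-1}\Psi(x,\rho_\lambda(x))\big).
\]
This function vanishes outside $O_\lambda$.

Let $x\in\B\cap O_\lambda$ with $v_\lambda(x)<1$. Every ball $\B_r(x)$ with $r\ge\rho_\lambda(x)$ meets the complement of $O_\lambda$, so $[V1_{2\B}]_{p,r}\le\lambda$. For $r\le\rho_\lambda(x)$, Lemma \ref{dini} and \eqref{pot} give $A(r)\le\Lambda_0\lambda$. Thus $N(x)\le\Lambda\lambda$ with $\Lambda=2^{d/p}\Lambda_0$. It follows that $v_\lambda=1$ on $\B\cap O_{\Lambda\lambda}$, and by \eqref{gradpot},
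\begin{equation}\label{gradv}
|\nabla v_\lambda|\le CP^*1_{\{\lambda<N\le\Lambda\lambda\}}\qquad\text{a.e.\ in }\B.
\end{equation}

\emph{Summation.} Put $\lambda_j=\Lambda^j\lambda_0$ and $\log G=\log\lambda_1+\log\Lambda\sum_{j\ge0}v_{\lambda_j}$. Where $N\le\lambda_0$, we have $G=\lambda_1$. Where $\lambda_j<N\le\lambda_{j+1}$, the sum lies in $[j,j+1]$, so $\lambda_{j+1}\le G\le\lambda_{j+2}$. Hence $V\le N\le G\le CN$ a.e.\ in $\B$. The sets in \eqref{gradv} are disjoint for different $\lambda_j$. Therefore the series converges in $H^1(\B)$ and $|\nabla\log G|\le CP^*$.
\end{proof}

\subsection{An $L^1$-estimate for the chemical potential}
For $\lambda\ge3$, let $H_\lambda(s)=\eta(\log s/\log\lambda)$ if $s>0$, and $H_\lambda(s)=0$ otherwise. Thus $H_\lambda(s)=0$ for $s\le1$ and $H_\lambda(s)=1$ for $s\ge\lambda$. Suppose that $\mu$ and $\log w$ are $H^1$-functions, $\inf w>0$ and $c\in\R$. Then the chain rule gives
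\begin{equation}\label{logcut}
\Big|\nabla H_\lambda\Big(\pm\frac{\mu-c}w\Big)\Big|\le\frac C{\log\lambda}\Big(\frac{|\nabla\mu|}w+|\nabla\log w|\Big).
\end{equation}

\begin{prop}\label{key}
Let $\mu\in H^1$ satisfy \eqref{w2} for all $\xi\in H^1\cap L^\infty$, with an arbitrary $F\in L^1$. Let $m\ge c_0V^{-4}$ be bounded and measurable. For every $\delta>0$ and every ball with $4\B\subset\Omega$,
\begin{align}
\inf_{c\in\R}\no{\mu-c}_{L^1(\B)}&\le\int_{4\B}\Big(\delta\big(m|\nabla\mu|^2+|\nabla\ph|^2\big)+C_\delta V^2+C|F|\Big),\label{loc}\\
\no{\mu}_{L^1(\Omega)}&\le\int_\Omega\Big(\delta\big(m|\nabla\mu|^2+|\nabla\ph|^2\big)+C_\delta V^2+C|F|\Big).\label{glob}
\end{align}
The constants are independent of $\B$ and of the functions involved.
\end{prop}

\begin{proof}
Apply Lemma \ref{major} to $2\B$ and put $w=G^2$, so that $w^{-2}\le m/c_0$. Set
\[
I^2=\int_{2\B}\Big(\frac{|\nabla\mu|^2}{w^2}+|\nabla\log w|^2+|\nabla\ph|^2\Big),\qquad\Theta=\frac{I^2}{\log\lambda}+\int_{2\B}(\lambda w+|F|).
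\]
It suffices to prove $\inf_c\no{\mu-c}_{L^1(\B)}\le C\Theta$, since \eqref{loc} then follows by taking $\lambda$ large. We use only \eqref{w2} and \eqref{logcut}. Rescaling a ball of radius $r$ to the unit ball and multiplying $\mu,w,F$ by $r^2$ preserves the equation and multiplies all terms by $r^{2-d}$. So we may assume that $\B$ is the unit ball.

Let $c$ be a median of $\mu$ on $\B$. After changing the signs of $\mu,\ph,F$ if necessary, $c\ge0$. Each of the functions $z_\pm=H_\lambda(\pm(\mu-c)/w)$ vanishes on at least half of $\B$. By \eqref{logcut} and Poincar\'e's inequality,
\begin{equation}\label{z}
\no{z_\pm}_{H^1(2\B)}\le CI/\log\lambda.
\end{equation}
Fix $\theta\in C_c^\infty(2\B;[0,1])$ with $\theta=1$ on $\B$. Testing \eqref{w2} with $\theta z_\pm$ gives $|\int\theta z_\pm\mu|\le C\Theta$. Since $|\mu-c|\le\lambda w+z_+(\mu-c)+z_-(c-\mu)$ and $c\ge0$, we get
\[
\no{\mu-c}_{L^1(\B)}\le C\Theta+c\int\theta z_-.
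\]
Where $z_-<1$ we have $c\le\mu+\lambda w$. Testing with $\theta(1-z_-)$ therefore yields
\[
\tfrac12c|\B|\le\int\theta(1-z_-)(\mu+\lambda w)\le C\Theta+CI.
\]
By \eqref{z}, $\int\theta z_-\le C\min(1,I/\log\lambda)$. Thus $c\int\theta z_-\le C\Theta$, which proves \eqref{loc}.

For \eqref{glob} we use the chaining argument of \cite{IN}. A bounded Lipschitz domain satisfies the Boman chain condition (see \cite{BKL}). This means that it is covered by balls $\B_i$, $i\ge0$, with the following properties.
\begin{itemize}
\item The balls $4\B_i$ lie in $\Omega$ and have bounded overlap.
\item Each $\B_i$ is joined to $\B_0$ by a finite chain of distinct balls of the family. Consecutive members $\B',\B''$ satisfy $|\B'|+|\B''|\le C|\B'\cap\B''|$, and every member $\B'$ satisfies $\B_i\subset C\B'$.
\end{itemize}
For $v\in L^1$, let $c_i$ attain $a_i=\inf_c\no{v-c}_{L^1(\B_i)}$. Then $|c_i-c_0|\le C\sum a_j/|\B_j|$, where the sum runs over the chain of $\B_i$. We multiply by $|\B_i|$ and sum over $i$. Since $\sum_{\B_i\subset C\B_j}|\B_i|\le C|\B_j|$, we obtain
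\begin{equation}\label{chain}
\inf_c\no{v-c}_{L^1(\Omega)}\le C\sum_i\inf_c\no{v-c}_{L^1(\B_i)}.
\end{equation}
Now \eqref{glob} follows from \eqref{loc}, \eqref{chain} and $\int_\Omega\mu=\int_\Omega F$.
\end{proof}

\subsection{Compactness assertions}
\begin{lem}\label{closure}
Let $O$ be a bounded Lipschitz domain, let $Y_n\ge0$ be bounded in $H^1(O)$, and let $\mu_n\in H^1(O)$ satisfy
\[
\sup_n\big(\no{\mu_n}_{L^\infty(\{Y_n<j\})}+\no{\nabla\mu_n}_{L^2(\{Y_n<j\})}\big)<\infty\qquad\text{for every }j\in\mathbb N.
\]
Then, along a subsequence, $Y_n\to Y\in H^1(O)$ and $\mu_n\to\mu\in\Hq(O)$ a.e. If, moreover, $a_n\to a$ a.e.\ and boundedly, and $a_n\nabla\mu_n$ is bounded in $L^2(O)$, then $a_n\nabla\mu_n\rightharpoonup a\nabla\mu$ in $L^2(O)$.
\end{lem}

\begin{proof}
Let $\theta_{n,j}=1-\eta(Y_n/j-1)$. For fixed $j$, the products $\theta_{n,j}\mu_n$ are bounded in $H^1(O)$. Along a diagonal subsequence, $Y_n\to Y$ and $\theta_{n,j}\mu_n\to v_j$, weakly in $H^1(O)$ and a.e. On $\{Y<j\}$ we get $\mu_n\to v_j$ a.e. Hence $\mu=\lim\mu_n$ exists a.e., and \eqref{quasi} holds with $\theta_j=\min(1,Y/j)$.

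By Egorov's theorem, $O$ is exhausted up to a null set by countably many sets on which, for some $j$, we have $Y<j$ and $Y_n<j$ for all large $n$. On such a set, $\nabla\mu_n=\nabla(\theta_{n,j}\mu_n)\rightharpoonup\nabla v_j=\nabla\mu$ in $L^2$. This identifies the weak limit of $a_n\nabla\mu_n$.
\end{proof}

\begin{prop}\label{compact}
Let $(\ph_n,\uu_n,\mu_n,F_n,m_n)$ satisfy the hypotheses of Proposition \ref{key}. Suppose that $\ph_n\rightharpoonup\ph$ in $H^1$, that $V_n$ converges in $L^2$, that $F_n\to F$ in $L^1$, and that $m_n\to m$ boundedly and in measure. If $\sup_n\int_\Omega m_n|\nabla\mu_n|^2<\infty$, then
\[
\mu_n\to\mu\text{ in }L^1,\qquad\mu\in\Hql(\Omega),\qquad\sqrt{m_n}\nabla\mu_n\rightharpoonup\sqrt m\nabla\mu\text{ in }L^2,
\]
where $\mu$ is the unique function in $L^1$ satisfying \eqref{w2}.
\end{prop}

\begin{proof}
Since \eqref{w2} determines $\mu\in L^1$, we may pass to subsequences. By \eqref{glob}, $\mu_n$ is bounded in $L^1$. Fix $\B$ with $4\B\subset\Omega$ and let $w_n=G_n^2\ge1$ on $2\B$, as before. The functions $Y_n=\log\max(w_n,|\mu_n|)$ are bounded in $L^2(2\B)$, and
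\[
|\nabla Y_n|\le|\nabla\log w_n|+|\nabla\mu_n|/w_n.
\]
Hence Lemma \ref{closure} applies on $2\B$. It remains to upgrade the a.e.\ convergence of $\mu_n$ to convergence in $L^1(\Omega)$.

Let $\theta\in C_c^\infty(2\B;[0,1])$ equal one on $\B$, and test \eqref{w2} with $\theta H_\lambda(\pm\mu_n/(\lambda w_n))$. This function vanishes outside $\{|\mu_n|>\lambda\}$, a set of measure at most $C/\lambda$. By \eqref{logcut},
\[
\int_{\B\cap\{|\mu_n|\ge\lambda^2w_n\}}|\mu_n|\le\frac{C_\B}{\log\lambda}+\frac{C_\B}{\sqrt\lambda}+\int_{\{|\mu_n|>\lambda\}}|F_n|.
\]
The right-hand side tends to zero as $\lambda\to\infty$, uniformly in $n$. Moreover, $w_n\le CN_n^2$, and $N_n$ converges in $L^2$ because $V_n$ does. So $(w_n)$, and with it $(\mu_n)$, is uniformly integrable on $\B$. Vitali's theorem gives $\mu_n\to\mu$ in $L^1(\B)$.

Along a diagonal subsequence this holds for every ball $\B_i$ in \eqref{chain}. The measure of $\Omega_K=\bigcup_{i>K}4\B_i$ tends to zero as $K\to\infty$. Apply \eqref{chain} to $\mu_n-\mu_l$, and use \eqref{loc} for $i>K$. We obtain
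\[
\limsup_{n,l\to\infty}\inf_c\no{\mu_n-\mu_l-c}_{L^1}\le C\delta+C_\delta\sup_n\int_{\Omega_K}(V_n^2+|F_n|).
\]
Let $K\to\infty$ and then $\delta\to0$. As $\int_\Omega\mu_n=\int_\Omega F_n$ converges, $(\mu_n)$ is a Cauchy sequence in $L^1$. We can now pass to the limit in \eqref{w2}.
\end{proof}

\section{Existence}
\subsection{Galerkin approximation}\label{gal}
We first solve the problem with mobility $m+1/n$, using only that $m$ is continuous and $0\le m\le C_0$. The construction adapts that of \cite[Section 3]{GLS}. We include it because we need an energy inequality that retains the term $(U,\mu)$.

\paragraph{Displacement and nutrient.}
For $\ph\in L^2$, equation \eqref{w4} has a unique solution $\uu[\ph]\in X$, and $\no{\uu[\ph]}_{H^1}\le C(1+\no{\ph}_{L^2})$. The map $\ph\mapsto\uu[\ph]$ is continuous from $L^2$ to $X$, by dominated convergence and the estimate
\[
\no{\uu[\tilde\ph]-\uu[\ph]}_{H^1}\le C\no{W_{,\E}(\tilde\ph,\E(\uu[\ph]))-W_{,\E}(\ph,\E(\uu[\ph]))}_{L^2}.
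\]

For $\ph\in L^2(Q)$, the linear problem \eqref{w3} with its initial condition has a unique solution $\s[\ph]$. When $\beta=0$, the problem is coercive by (A1). Testing with $\min(\s,0)$, $(\s-M)_+$ and $\s$ gives
\[
0\le\s[\ph]\le M,\qquad\no{\s[\ph]}_{L^2(0,T;H^1)}\le C,
\]
independently of $\ph$. Testing the equation for a difference of two solutions gives
\[
\no{\s[\tilde\ph]-\s[\ph]}_{L^2(0,T;H^1)}\le C\no{h(\tilde\ph)-h(\ph)}_{L^2(Q)}.
\]
From now on $\uu=\uu[\ph]$ and $\s=\s[\ph]$.

\paragraph{The energy.}
Define
\[
E(\ph)=\int_\Omega\Big(\frac\eps2|\nabla\ph|^2+\frac1\eps\psi(\ph)+W(\ph,\E(\uu))\Big)-(\g,\uu)_{\Gamma_N},\qquad\tE(\ph)=E(\ph)+K(1+\no{\ph}_{L^2}^2).
\]
For $K$ large, (A2), (A4) and $|W_{,\ph}|\le CV^2$ imply
\begin{equation}\label{coer}
1+\no{\ph}_{H^1}^2+\no{\psi(\ph)}_{L^1}+\no{V}_{L^2}^2+\no{F}_{L^1}\le C\tE(\ph).
\end{equation}
The field $\uu[\ph]$ minimises the elastic part of the energy. Comparing the minimisers for $\ph$ and $\ph+\zeta$ shows that $E$ is of class $C^1$ on finite-dimensional subspaces of $C^1(\overline\Omega)$, with
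\[
E'(\ph)\zeta=\eps(\nabla\ph,\nabla\zeta)+(F+\chi\s,\zeta).
\]

We shall use the following observation twice. Suppose that $\ph_l\to\ph$ in $C^0([0,T];L^2)$ and that $\tE(\ph_l(t))$ is uniformly bounded. Then $\uu_l\to\uu$ in $C^0([0,T];X)$ and $\s_l\to\s$ in $L^2(0,T;H^1)$. By (A2), the functions $\psi'(\ph_l(t))$ are uniformly integrable. Hence, along a subsequence and for a.e.\ $t$,
\begin{equation}\label{conv}
\begin{gathered}
V_l(t)\to V(t)\text{ in }L^2,\qquad F_l(t)\to F(t)\text{ in }L^1,\\
\text{and the mobilities and sources converge boundedly and in measure.}
\end{gathered}
\end{equation}

\paragraph{The discrete problem.}
Choose $\ph_{0,l}\in C^1(\overline\Omega)$ with $\ph_{0,l}\to\ph_0$ in $H^1$ and $\psi(\ph_{0,l})\to\psi(\ph_0)$ in $L^1$. To obtain them, truncate $\ph_0$ from above at a level $s_j\ge j$ with $\psi(s_j)\le1+\inf_{s\ge j}\psi(s)$, and likewise from below. The potential of the truncation is at most $1+\psi(\ph_0)$. Then extend and mollify. Let $Z_l\subset C^1(\overline\Omega)$ be increasing finite-dimensional spaces with dense union, containing $1$ and $\ph_{0,l}$.

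We seek $\ph_l(t)\in Z_l$ with $\ph_l(0)=\ph_{0,l}$, and $\mu_l(t)\in Z_l-\chi\s_l(t)$, such that \eqref{w1} and \eqref{w2} hold for test functions in $Z_l$, with mobility $m_n=m+1/n$. Eliminating $\mu_l$ gives an equation $\ph_l'=\mathcal G[\ph_l]$, where $\mathcal G:C^0([0,T];Z_l)\to L^2(0,T;Z_l)$ is continuous. If we multiply $\mathcal G[\ph](t)$ by a cut-off function of $\no{\ph(t)}_{L^2}$, its range becomes bounded, and Schauder's theorem provides a solution. The estimate below shows that a sufficiently wide cut-off never becomes active.

Drop the index $l$ and write $D=\int_\Omega m_n|\nabla\mu|^2$. Testing \eqref{w1} with $\mu+\chi\s$ gives, with equality,
\begin{equation}\label{en1}
E(\ph(t))+\int_0^tD\le E(\ph(0))+\int_0^t\Big((U,\mu+\chi\s)-\chi(m_n\nabla\mu,\nabla\s)\Big).
\end{equation}
We add \eqref{w1} tested with $2K\ph$. Since $U$ and $m_n$ are bounded, Young's inequality yields
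\begin{equation}\label{en2}
\tE(\ph(t))+\frac12\int_0^tD\le\tE(\ph(0))+\int_0^t(U,\mu)+C\int_0^t\big(\tE(\ph)+\no{\nabla\s}_{L^2}^2\big),
\end{equation}
with $C$ independent of $l$ and $n$. As $\int_\Omega\mu=\int_\Omega F$ and $m_n\ge1/n$, Poincar\'e's inequality gives $|(U,\mu)|\le\frac14D+C_n\tE(\ph)$. By Gronwall's lemma, $\tE(\ph_l(t))$ and $\no{\mu_l}_{L^2(0,T;H^1)}$ are bounded for fixed $n$.

For each $\zeta\in\bigcup Z_l$, the functions $(\ph_l(\cdot),\zeta)$ are equicontinuous. Together with the $H^1$-bound, this gives a subsequence with $\ph_l\to\ph$ in $C^0([0,T];L^2)$ and $\mu_l\rightharpoonup\mu$ in $L^2(0,T;H^1)$. By \eqref{conv} and density, the limit is a weak solution for the mobility $m_n$. The right-hand side of \eqref{en1} converges and its left-hand side is lower semicontinuous. Hence the limit satisfies \eqref{en1}. Since $\ph$ is admissible in \eqref{w1}, it satisfies \eqref{en2} as well.

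We denote this solution by $(\ph_n,\mu_n,\s_n,\uu_n)$ and its dissipation by $D_n$. From now on $m_n$ and $U_n$ are evaluated along it.

\subsection{A priori estimates}
Assume (A3). Proposition \ref{key} and \eqref{coer} give, for a.e.\ $t$,
\begin{equation}\label{Umu}
|(U_n,\mu_n)|+\no{\mu_n}_{L^1}\le C\no{\mu_n}_{L^1}\le\tfrac14D_n+C\tE(\ph_n),
\end{equation}
with $C$ independent of $n$. From \eqref{en2}, Gronwall's lemma and \eqref{w1} we deduce
\begin{equation}\label{apr}
\sup_{t}\tE(\ph_n(t))+\int_0^TD_n+\no{\partial_t\ph_n}_{L^2(0,T;(H^1)')}^2\le C.
\end{equation}

\subsection{Passing to the limit}\label{limit}
By \eqref{apr} and the Aubin--Lions lemma, a subsequence satisfies $\ph_n\to\ph$ in $C^0([0,T];L^2)$ and \eqref{conv}. In particular, \eqref{w3} and \eqref{w4} hold in the limit. We may also assume
\[
\bm z_n:=(\sqrt{m_n}\nabla\mu_n,\arctan\mu_n)\rightharpoonup\bm z\qquad\text{in }L^2(Q)^{d+1}.
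\]
By Fatou's lemma, $\liminf_nD_n(t)<\infty$ for a.e.\ $t$. For a.e.\ $t$, Proposition \ref{compact} thus provides $\mu(t)\in L^1\cap\Hql(\Omega)$ satisfying \eqref{w2}, and
\begin{equation}\label{slice}
\begin{gathered}
\bm z_n(t)\rightharpoonup\bm z_*(t):=(\sqrt{m}\nabla\mu(t),\arctan\mu(t))\text{ in }L^2\\
\text{along every subsequence on which $D_n(t)$ is bounded.}
\end{gathered}
\end{equation}

We claim that $\bm z(t)=\bm z_*(t)$ for a.e.\ $t$. For $\bm\zeta\in L^2(\Omega)^{d+1}$ and $\delta>0$, we have
\begin{equation}\label{slice2}
\limsup_{n\to\infty}\big(|(\bm z_n(t)-\bm z_*(t),\bm\zeta)|-\delta D_n(t)\big)\le0.
\end{equation}
Indeed, $\no{\bm z_n(t)}_{L^2}^2\le D_n(t)+C$. So $D_n(t)$ is bounded along any subsequence on which the bracket is positive, and there \eqref{slice} applies.

By Mazur's lemma, there are convex combinations $\sum_{n\ge j}\alpha_{jn}\bm z_n$ converging to $\bm z$ in $L^2(Q)$. Passing to a subsequence, they converge in $L^2(\Omega)$ for a.e.\ $t$. Then \eqref{slice2} gives
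\[
|(\bm z(t)-\bm z_*(t),\bm\zeta)|\le\delta\liminf_{j\to\infty}\sum_{n\ge j}\alpha_{jn}D_n(t).
\]
The lower limit is finite for a.e.\ $t$ by Fatou's lemma. Letting $\delta\to0$ proves the claim.

It follows that $\mu$ is measurable on $Q$, that $\sqrt m\nabla\mu\in L^2(Q)^d$, and that $m_n\nabla\mu_n\rightharpoonup m\nabla\mu$ in $L^2(Q)^d$. This yields \eqref{w1}. Finally, \eqref{Umu} gives $\no{\mu(t)}_{L^1}\le C+\liminf_nD_n(t)$. Together with \eqref{apr} and lower semicontinuity, we obtain \eqref{bound}. Theorem \ref{T1} is proved.\qed

\section{Arbitrary positive mobility under homogeneous elasticity}
We prove Theorem \ref{T2}, starting from the approximations of Section \ref{gal}. Under (B1) and (B2), $H^2$-regularity for the Dirichlet and traction problems \cite[Theorem 4.18]{McL} gives
\[
\no{\uu[\ph]}_{H^2}\le C(1+\no{\ph}_{H^1}).
\]
Thus $U_n(t)\in H^1\cap L^\infty$ is admissible in \eqref{w2}, and
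\[
|(U_n,\mu_n)|\le\eps\no{\nabla\ph_n}_{L^2}\no{\nabla U_n}_{L^2}+C\no{F_n}_{L^1}\le C\big(\tE(\ph_n)+\no{\nabla\s_n}_{L^2}^2\big).
\]
So \eqref{apr} and \eqref{conv} hold again. Moreover, $V_n(t)$ is bounded in $H^1$ and $\uu_n(t)$ is bounded in $L^\infty$. By the argument of Section \ref{limit}, it suffices to construct a suitable $\mu(t)$ with \eqref{slice}. Fix $t$ outside a null set, and a subsequence on which $D_n(t)$ is bounded.

\paragraph{Compactness.}
Since $m$ is continuous and positive, $m_n\ge m_*(V_n)$ for some continuous non-increasing $m_*:[0,\infty)\to(0,\infty)$. Let $\Upsilon$ be the inverse of $y\mapsto\int_0^ym_*^{-1/2}$. It is Lipschitz continuous and unbounded, and $\Upsilon'=m_*(\Upsilon)^{1/2}$. Hence $Y_n=\max(V_n,\Upsilon(|\mu_n|))$ satisfies
\[
|\nabla Y_n|\le|\nabla V_n|+\sqrt{m_n}|\nabla\mu_n|.
\]
Choose $K$ with $|\{V_n>K\}|\le|\Omega|/4$ for all $n$. The functions $(1-\eta(V_n-K))\arctan\mu_n$ are bounded in $H^1\cap L^\infty$. Using them in \eqref{w2} gives $\int_{\{V_n\le K\}}|\mu_n|\le C$. Thus $Y_n\le C$ on at least half of $\Omega$, and $Y_n$ is bounded in $H^1$ by Poincar\'e's inequality. Lemma \ref{closure} gives, along a further subsequence,
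\[
\mu_n\to\mu\in\Hq(\Omega)\text{ a.e.},\qquad\sqrt{m_n}\nabla\mu_n\rightharpoonup\sqrt m\nabla\mu\text{ in }L^2.
\]

\paragraph{The equation for $\mu$.}
Let $\xi\in H^1\cap L^\infty$, and test \eqref{w2} with $\xi\theta_{n,j}$, where $\theta_{n,j}$ is as in the proof of Lemma \ref{closure}. For fixed $j$ the functions $\theta_{n,j}\mu_n$ are uniformly bounded, and $\no{\nabla\theta_{n,j}}_{L^2}\le C/j$. With $\bar\theta_j=1-\eta(Y/j-1)$, the limit $n\to\infty$ yields
\[
\big|(\mu,\xi\bar\theta_j)-\eps(\nabla\ph,\bar\theta_j\nabla\xi)-(F,\xi\bar\theta_j)\big|\le C\no{\xi}_{L^\infty}/j.
\]
If $\mu\xi\in L^1$, we obtain \eqref{w2} as $j\to\infty$.

\paragraph{Density and uniqueness of the limit.}
Take $\theta_j$ from \eqref{quasi} for $\mu$, and $\zeta\in C^1(\overline\Omega)$. Then $(1-\theta_j)\zeta$ is an admissible test function and tends to $\zeta$ in $H^1$. This proves the density assertion. If $\tilde\mu$ is another limit, with functions $\tilde\theta_j$, then $(1-\theta_j)(1-\tilde\theta_j)\zeta$ is admissible for both. Subtracting the two equations gives $(\mu-\tilde\mu)(1-\theta_j)(1-\tilde\theta_j)=0$ for all $j$, so $\mu=\tilde\mu$. Hence \eqref{slice} holds, and Theorem \ref{T2} is proved.\qed

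\section{Non-existence}
\subsection{Preliminaries}
The following lemma shows that the source $b(\ph)$ is costly on balls where the mobility is small. Let $\B_1$ now be the unit ball. Fix $v_0\in C_c^\infty(\B_1)$ with $|v_0|\le1$ and $v_0(y)=y_1$ near the origin.

\begin{lem}\label{freeze}
For all $\alpha,\tau,L>0$ there is $\nu=\nu(\alpha,\tau,L)>0$ with the following property. Let $\B=\B_R(x_0)$, and let $\ph\in L^2(0,\tau;H^1(\B))$ and $\J\in L^2(\B\times(0,\tau))^d$ satisfy $\ph_t=\Div\J+b(\ph)$ and $\ph(0)=\alpha v_0((\cdot-x_0)/R)$. Then
\[
\int_0^\tau\!\!\int_\B\Big(|\nabla\ph|^2+\frac{|\J|^2}{\nu R^4}\Big)\ge LR^{d-2}.
\]
\end{lem}

\begin{proof}
By scaling, with $\J$ replaced by $\J/R$, we may take $\B=\B_1$. If the claim fails, there are solutions with $\nabla\ph_n$ bounded and $\J_n\to\bm0$ in $L^2$. The equation bounds $\ph_n$ in $H^1(0,\tau;H^{-1}(\B))$, so $\ph_n$ is also bounded in $L^2(0,\tau;H^1(\B))$. By the Aubin--Lions lemma, a limit $\ph\in L^2(0,\tau;H^1(\B))$ solves $\ph_t=b(\ph)$ with $\ph(0)=\alpha v_0$. This ordinary differential equation gives $\pm\ph(t)\ge\min(t^2/4,1)$ a.e.\ on $\{\pm v_0>0\}$. Thus $\ph(t)$ jumps across a piece of $\{y_1=0\}$ for every $t>0$, which is impossible for an $H^1$-function.
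\end{proof}

\subsection{Optimality of the exponent}
We prove Theorem \ref{T3}. To concentrate the stress, we clamp many small patches whose total capacity is finite. The scaling is that of Cioranescu and Murat \cite{CM}.

\paragraph{The boundary conditions.}
For $j\ge1$, divide $\Gamma_j=(2^{-j},2^{1-j})^{d-1}\times\{0\}$ into $n_j^{d-1}$ cells of side length $L_j=2^{-j}/n_j$. The integers $n_j\ge8$ are chosen later. At the centre of each cell place a relatively open $(d-1)$-dimensional ball, called a patch, of radius
\[
\rho_j=2^{-j}n_j^{-2}\quad(d=3),\qquad\rho_j=\tfrac14L_j\exp(-2^jn_j)\quad(d=2).
\]
Let $\Gamma_D$ be the union of the open top face and all patches, and let $\Gamma_N=\Gamma\setminus\overline\Gamma_D$. The rest of $\Gamma$ is a null set. As the top face is clamped, the solution $\uu_{\g}$ of \eqref{w4} satisfies $\no{\uu_{\g}}_{H^1}\le C\no{\g}_{L^\infty}$, with $C$ independent of $(n_j)$.

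There is $\theta\in H^1(\Omega;[0,1])$ that vanishes on all patches, equals one on at least half of each $\Gamma_j$, and satisfies $\no{\nabla\theta}_{L^2}^2\le C\sum_j2^{-j}$. Around each patch, take a radial cut-off that is linear between $\rho_j$ and $2\rho_j$ if $d=3$, and logarithmic between $\rho_j$ and $L_j/4$ if $d=2$. Then $\vv=\theta(1-x_d)\bm e_d\in X$. For $\g=1_{\Gamma_j}\bm e_d$ we get
\[
\int_{\Gamma_j}\uu_{\g}\cdot\bm e_d=\no{\E(\uu_{\g})}_{L^2}^2\ge\frac{(\g,\vv)_{\Gamma_N}^2}{\no{\E(\vv)}_{L^2}^2}\ge c\,16^{-j}.
\]
So the functionals $\g\mapsto32^j\int_{\Gamma_j}\uu_{\g}\cdot\bm e_d$ have unbounded norms on $L^\infty(\Gamma_N)^d$. By the Banach--Steinhaus theorem, for every choice of $(n_j)$ there is $\g$ with $\no{\g}_{L^\infty}\le1$ such that $\uu=\uu_{\g}$ satisfies
\begin{equation}\label{active}
\Big|\int_{\Gamma_j}\uu\Big|\ge a_j:=32^{-j}\qquad\text{for infinitely many }j.
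\end{equation}

\paragraph{Three dimensions.}
Fix $j$ with \eqref{active}. The constants $b_j,A_j,K_j,\gamma_j$ below depend only on $j$, and not on $(n_i)$ or $\g$.

Let $t_i$ be the modulus of the mean of $\uu$ over the $i$-th cell of $\Gamma_j$. Then $\sum_iL_j^2t_i\ge a_j$, while $\sum_iL_j^2t_i^2\le C$ by the trace theorem. By the Cauchy--Schwarz inequality, $t_i\ge a_j/2$ for at least $2b_jn_j^2$ cells, where $b_j=ca_j^2$. Next, the cube over a cell carries an energy $\int|\nabla\uu|^2>A_j\rho_j$ for at most $C2^jn_j^2/A_j$ cells. For $A_j$ large, there remain at least $b_jn_j^2$ \emph{good} cells, with $t_i\ge a_j/2$ and energy at most $A_j\rho_j$.

Let $x_i$ be the centre of a good cell and $\Pi_r=(-r,r)^2\times(0,2r)$. Apply the trace and Poincar\'e inequalities on dyadic scales and sum the geometric series. For $r\le L_j/2$, this shows that the mean of $\uu$ over $x_i+\Pi_r$ differs from its mean over the cell by at most $C(A_j\rho_j/r)^{1/2}$. Choose $K_j\ge1$ with $C(A_j/K_j)^{1/2}\le a_j/4$, and require $n_j\ge2K_j$, so that $K_j\rho_j\le L_j/2$. Then $\vv(y)=\uu(x_i+\rho_jy)$ belongs to the set $\mathcal K_j$ of fields on $\Pi_{K_j}$ such that
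\[
\Div\E(\vv)=\bm0,\qquad\int|\nabla\vv|^2\le A_j,\qquad|\text{mean of }\vv|\ge a_j/4,
\]
and $\vv=\bm0$ on the unit disc in $\{y_3=0\}$.

The set $\mathcal K_j$ is weakly compact in $H^1$, and compact in $C^1_{\rm loc}(\Pi_{K_j})$ by interior regularity. No element has $\E(\vv)^D\equiv0$. Otherwise $\vv$ would be a conformal Killing field,
\[
\vv=\bm a+\mathcal Ay+\lambda y+2(\bm c\cdot y)y-|y|^2\bm c,\qquad\mathcal A^t=-\mathcal A,
\]
and such a field is zero if it vanishes on a disc. By compactness, there is $\gamma_j\in(0,1)$ such that every $\vv\in\mathcal K_j$ satisfies $|\E(\vv)^D|\ge\gamma_j$ on some ball of radius $\gamma_j$ in $\Pi_{K_j}$. Hence the cube over each good cell contains a ball of radius $R_j=\gamma_j\rho_j$ on which
\[
|\St^D|\ge s_j:=\gamma_j/\rho_j=\gamma_j2^jn_j^2=\gamma_j^2/R_j.
\]

We now fix the integers $n_j$. For every large $s$, some value of $n_j$ gives $s_j\in[s,4s]$, and then $s_j^4m_0(s_j)\le4^4s^4m_0(s)$. By hypothesis (i), we can therefore choose $n_j\ge\max(8,2K_j)$ such that
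\[
m_0(s_j)\le\nu\Big(1,\frac1j,\frac{2^j}{b_j\gamma_j}\Big)R_j^4\qquad\text{for every }j.
\]
This determines $\Gamma_D$, and then $\g$ with \eqref{active}.

The balls found above are disjoint. For each $j$ with \eqref{active}, the sum of their radii lies between $b_j\gamma_j2^{-j}$ and $2^{-j}$. On each such ball $\B_R(x_0)$ set $\ph_0=v_0((\cdot-x_0)/R)$, and set $\ph_0=0$ elsewhere. Then $|\ph_0|\le1$ and $\no{\ph_0}_{H^1}^2\le C\sum_j2^{-j}$. Suppose that $(\ph,\J)$ satisfies \eqref{fe}. By Lemma \ref{freeze}, every $j\ge1/T$ with \eqref{active} contributes at least $1$ to $\int_Q(|\nabla\ph|^2+|\J|^2/m)$. There are infinitely many such $j$, which is a contradiction.

\paragraph{Two dimensions.}
Take $n_j=8\cdot2^{j^2}$ and $\g$ with \eqref{active}. Let $\delta(x)=\dist(x,\Gamma)$, and choose $\gamma\in(0,1)$ with $a(1-\gamma)>4(1+\gamma)$. The components of $\St=\E(\uu)$ are biharmonic.

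Suppose that $|\St^D|\le C\delta^{\gamma-1}$ in $\Omega$. Interior estimates give $|\nabla\St^D|\le C\delta^{\gamma-2}$. Since $\nabla\operatorname{tr}\St=-2\Div\St^D$ and $|\nabla^2\uu|\le C|\nabla\E(\uu)|$, the same bound holds for $\nabla^2\uu$. Integrating twice along segments shows that $\uu\in C^{0,\gamma}(\overline\Omega)$. As $\uu$ vanishes on the patches, $|\uu|\le C2^{-\gamma j^2}$ on $\Gamma_j$. This contradicts \eqref{active}.

Hence there are points $x_i$ with $\delta_i=\delta(x_i)\to0$ and $|\St^D(x_i)|\ge\delta_i^{\gamma-1}$. From $\St\in L^2$ we have $|\nabla\St|\le C\delta^{-2}$. Thus $|\St^D|\ge\frac12\delta_i^{\gamma-1}$ on $\B_{R_i}(x_i)$, where $R_i=c\delta_i^{1+\gamma}$. On this ball, $m\le C\delta_i^{a(1-\gamma)}=o(R_i^4)$. After passing to a subsequence, the balls are disjoint and $m\le\nu(2^{-i},1/i,1)R_i^4$ on the $i$-th one. For
\[
\ph_0=\sum_i2^{-i}v_0((\cdot-x_i)/R_i)\in H^1,
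\]
Lemma \ref{freeze} gives the same contradiction as before. Theorem \ref{T3} is proved.\qed

\subsection{A Lipschitz source term}
We prove Theorem \ref{T4}. Put $s_j=2^{j^2}$, $\ell_j=j^{-4}s_j^{-2}$ and $R_j=s_j^{-a/4}$, so that $R_j=o(\ell_j)$. For $z=x_1+\mathrm ix_d$ with $x_d>0$, let $\Phi$ be a holomorphic function with
\[
\Phi''(z)=\sum_{j\ge1}\frac{s_j\,e^{\mathrm iz/R_j}}{1-\mathrm iz/\ell_j},\qquad\text{and set }\uu^0=\nabla\operatorname{Re}\Phi.
\]
The strain $\E(\uu^0)=\nabla\uu^0$ is trace-free and divergence-free, and its norm is $\sqrt2|\Phi''|$. The $j$-th term of the series is smooth on $\overline\Omega$. Its norms in $L^2(\Omega)$ and $L^2(\Gamma)$ are at most $Cs_j\ell_j^{1/2}=Cj^{-2}$. Applying Green's formula term by term, we see that $\uu^0\in H^1(\Omega)^d$ has a traction in $L^2(\Gamma)^d$.

Let $\vv$ solve $\Div\E(\vv)=\bm0$ in $\Omega'=(-2,2)^{d-1}\times(-1,1)$, with boundary values $-\eta(4x_d-2)\uu^0$. The set $\overline\Omega$ meets $\partial\Omega'$ only in the interior of its flat top face, so $\vv$ is smooth on $\overline\Omega$. Therefore $\uu=\uu^0+\vv$ lies in $X$ and solves \eqref{w4} for some $\g\in L^2(\Gamma_N)^d$.

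Consider the layer $\Omega_j=\Omega\cap\{|x_1|<\ell_j,\ R_j<x_d<2R_j\}$. There, the terms of index $i\ne j$ are bounded in total by $\sum_{i<j}s_i+\sum_{i>j}s_ie^{-R_j/R_i}=o(s_j)$. In the variables $y_1=x_1/\ell_j$, $y_d=x_d/R_j$ (and $y_2=x_2$ if $d=3$), both $|\St|$ and $|\St^D|$ therefore equal
\[
\sqrt2\,s_j\,e^{-y_d}(1+y_1^2)^{-1/2}(1+o(1))\qquad\text{uniformly on }\Omega_j.
\]
In particular, $m\le CR_j^4$ on $\Omega_j$ for large $j$.

Fix a non-zero function $0\le Z\in C_c^\infty((-1,1)^{d-1}\times(1,2))$, and let $\zeta_j(x)=(\partial_dZ)(y)=R_j\partial_{x_d}[Z(y)]$. Since $\int e^{y_d}(1+y_1^2)^{1/2}\partial_dZ\,dy<0$, we have
\[
|(U,\zeta_j)|\ge c\,\ell_jR_j/s_j\qquad\text{for large }j.
\]
Suppose that \eqref{fe} holds, and choose $t>0$ with $\ph(t)\in H^1$. As $U$ does not depend on time,
\[
t\,(U,\zeta_j)=(\ph(t)-\ph_0,\zeta_j)+\int_0^t(\J,\nabla\zeta_j).
\]
After an integration by parts, the first term on the right is at most $CR_j(\ell_jR_j)^{1/2}$ in modulus. The second obeys the same bound, because $\sqrt m\,|\nabla\zeta_j|\le CR_j$. It follows that $\ell_j\le CR_js_j^2$, that is,
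\[
j^{-4}s_j^{-4}\le Cs_j^{-a/4}\qquad\text{for all large }j.
\]
This is false for $a>16$. Theorem \ref{T4} is proved.\qed

\begin{thebibliography}{99}\small
\bibitem{AGH} H.~Abels, H.~Garcke and J.~Haselb\"ock, Existence of weak solutions to a Cahn--Hilliard--Biot system, arXiv:2403.07515.
\bibitem{BCDGSS} E.~Bonetti, P.~Colli, W.~Dreyer, G.~Gilardi, G.~Schimperna and J.~Sprekels, On a model for phase separation in binary alloys driven by mechanical effects, \emph{Phys. D} 165 (2002) 48--65.
\bibitem{BKL} S.~Buckley, P.~Koskela and G.~Lu, Boman equals John, in \emph{XVIth Rolf Nevanlinna Colloquium}, de Gruyter, 1996, 91--99.
\bibitem{Cav} G.~Cavalleri, A phase field model of Cahn--Hilliard type for tumour growth with mechanical effects and damage, \emph{J. Math. Anal. Appl.} (2025) 129627; arXiv:2409.14817.
\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
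\bibitem{CGR} M.~Conti, A.~Giorgini and G.~Ricchi, Global weak solutions to the Cahn--Hilliard equation with degenerate mobility and singular diffusion, arXiv:2608.06371.
\bibitem{DD} S.~Dai and Q.~Du, Weak solutions for the Cahn--Hilliard equation with degenerate mobility, \emph{Arch. Ration. Mech. Anal.} 219 (2016) 1161--1184.
\bibitem{DK} H.~Dong and S.~Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017) 417--435.
\bibitem{DM} F.~Duzaar and G.~Mingione, Gradient estimates via non-linear potentials, \emph{Amer. J. Math.} 133 (2011) 1093--1149.
\bibitem{EG} C.M.~Elliott and H.~Garcke, On the Cahn--Hilliard equation with degenerate mobility, \emph{SIAM J. Math. Anal.} 27 (1996) 404--423.
\bibitem{Fritz} M.~Fritz, Global weak solutions of a one-sided degenerate Cahn--Hilliard model for traction-driven digit morphogenesis, arXiv:2606.10793.
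\bibitem{Gar} H.~Garcke, On Cahn--Hilliard systems with elasticity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003) 307--331.
\bibitem{GLNS} H.~Garcke, K.F.~Lam, R.~N\"urnberg and A.~Signori, One-phase models for chemically active droplets, arXiv:2611.35614.
\bibitem{GLS} H.~Garcke, K.F.~Lam and A.~Signori, On a phase field model of Cahn--Hilliard type for tumour growth with mechanical effects, \emph{Nonlinear Anal. Real World Appl.} 57 (2021) 103192; arXiv:1912.01945.
\bibitem{Hormuth} D.A.~Hormuth II et al., A mechanically coupled reaction--diffusion model that incorporates intra-tumoural heterogeneity to predict in vivo glioma growth, \emph{J. R. Soc. Interface} 14 (2017) 20161010.
\bibitem{IN} T.~Iwaniec and C.A.~Nolder, Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985) 267--282.
\bibitem{KM} T.~Kilpel\"ainen and J.~Mal\'y, Supersolutions to degenerate elliptic equations on quasi open sets, \emph{Comm. Partial Differential Equations} 17 (1992) 371--405.
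\bibitem{Lan} T.~Lan, Uniform estimates for elliptic systems with critical Sobolev coefficients, arXiv:2610.22366.
\bibitem{Lima} E.A.B.F.~Lima, J.T.~Oden, D.A.~Hormuth II, T.E.~Yankeelov and R.C.~Almeida, Selection, calibration, and validation of models of tumor growth, \emph{Math. Models Methods Appl. Sci.} 26 (2016) 2341--2368.
\bibitem{McL} W.~McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{Stein} E.M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Weis} J.A.~Weis et al., A mechanically coupled reaction--diffusion model for predicting the response of breast tumors to neoadjuvant chemotherapy, \emph{Phys. Med. Biol.} 58 (2013) 5851--5866.
\end{thebibliography}
\end{document}
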